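\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Large rainbow matchings, one color at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching in an edge-colored multigraph is a \emph{full rainbow matching} if it has exactly one edge of each color. Chakraborti and Loh proved that such a matching exists whenever the maximum degree is at most $n$, every color has at least $(1+\eps^{\xi})n$ edges, and both the multiplicity and the maximum degree of each color class are at most $\eps n$. Here $\xi>0$ is an absolute constant, $\eps$ is small, and the number of colors is unrestricted. We give a short, self-contained proof, with $\xi=1/11$. In place of the nibble, we pass through the colors once and pick an edge of each by a weighted greedy rule. The independence polynomial shows that all of these choices can be made successfully.
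\end{abstract}

\section{Introduction}

\subsection{State of the art}
The study of rainbow matchings grew out of questions about Latin squares. A Latin square of order $n$ is a proper edge-coloring of $K_{n,n}$ with $n$ colors, and the Ryser--Brualdi--Stein conjecture asks for a rainbow matching of size $n-1$ in it, or of size $n$ when $n$ is odd. Montgomery \cite{M} obtained size $n-1$ for all large $n$. Aharoni and Berger \cite{AB} proposed extensions in which $K_{n,n}$ is replaced by other graphs, and one looks for a \emph{full rainbow matching}, that is, a matching with exactly one edge of each color. Gao, Ramadurai, Wanless, and Wormald \cite{GRWW} found one in every properly edge-colored simple graph with $n$ colors and $n+o(n)$ edges of each color. Correia, Pokrovskiy, and Sudakov \cite{CPS} extended this to multigraphs.

The problem changes when $n$ bounds the maximum degree and the number of colors is arbitrary. A theorem of Aharoni, Berger, and Meshulam \cite{ABM} implies that $2n$ edges of each color then suffice, and Wdowinski \cite{W} showed that $2n-1$ do not. Chakraborti and Loh removed the factor $2$ under two sparsity conditions. We call the largest number of edges of one color at one vertex the \emph{local degree} of an edge-colored multigraph.

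\begin{theorem}[Chakraborti and Loh \cite{CL}]\label{thm:CL}
There are constants $\eps_0,\xi>0$ with the following property. Let $0<\eps\le\eps_0$, and let $G$ be an edge-colored multigraph whose maximum degree is at most $n$ and whose multiplicity and local degree are at most $\eps n$. If each color has at least $(1+\eps^{\xi})n$ edges, then $G$ has a full rainbow matching.
\end{theorem}

Neither sparsity condition can be omitted; see \cite{GRWW,W}. The proof in \cite{CL} sparsifies $G$ in two random stages and then runs R\"odl's nibble \cite{R}. Each round is controlled by Talagrand's inequality and the local lemma, and the leftover colors are handled by a theorem on independent transversals. Delcourt and Postle \cite{DP} proved a far more general result for hypergraphs, again by random sparsification, a nibble, and a separate finishing step.

\subsection{Main results}
We prove Theorem~\ref{thm:CL} from first principles, in the following explicit form.

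\begin{theorem}\label{thm:main}
There is a constant $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, and let $G$ be an edge-colored multigraph whose maximum degree is at most $n$ and whose multiplicity and local degree are at most $\eps n$. If each color has at least $(1+5\eps^{1/10})n$ edges, then $G$ has a full rainbow matching.
\end{theorem}

Since $5\eps^{1/10}\le \eps^{1/11}$ for small $\eps$, this gives Theorem~\ref{thm:CL} with $\xi=1/11$.

Our algorithm treats one color per step and never skips a color. Thus there are no collisions to resolve, no equalizing coin flips, and no leftover colors. The two quantities that we track stay close to their initial values, so there are no trajectories to follow either. The only probabilistic estimate is a one-step bound obtained from $e^z\le 1+z+z^2$, and the sparsification is a single deterministic rounding.

The ingredients have the following sources. The vertex weights, the sums $B_t(v)$, and the telescoping argument in Lemma~\ref{lem:weights} are adapted from the online matching algorithm of Blikstad, Svensson, Vintan, and Wajc \cite{BSVW1}; their later paper \cite{BSVW2} tracks an analogue of our sums $A_t(c)$. Our exponential potentials are of the kind used to prove Freedman's inequality \cite{F}. Blikstad, Maus, and de Vos \cite{BMV} add up such potentials to derandomize a union bound in edge-coloring. A union bound is not available to us, because the size of $G$ is unrestricted. Instead, we keep the vector of potentials inside Shearer's region \cite{Sh,SS}. This idea is due to Harvey, Srivastava, and Vondr\'ak \cite{HSV}, who applied it to the probabilities of bad events under a product measure. What we add is the observation that their rounding step needs no independence. It applies to the potentials of an adaptive process, and so lets a greedy algorithm cover every color. (Pegden \cite{P} gave a different local lemma for adaptive choices.) Finally, the rounding used for sparsification is that of Beck and Fiala \cite{BF}.

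\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} presents our two tools, with proofs. In Section~\ref{sec:proof}, we first treat multigraphs of bounded multiplicity and local degree, and then deduce Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Notation.} We write $[m]=\{1,\dots,m\}$. Multigraphs are finite and loopless, and their \emph{multiplicity} is the largest number of edges joining two vertices. The set of edges of color $c$ is $E_c$. Parallel edges are counted separately in all sums. In expressions such as $v\in f$ and $f\cap S$, an edge $f$ stands for its pair of endpoints.

\section{Preliminaries}\label{sec:prelim}

The first tool selects a given proportion of many sets at once.

\begin{lemma}[Beck and Fiala \cite{BF}]\label{lem:BF}
Let $\mathcal S$ be a family of subsets of a finite set $E$, with each element of $E$ in at most $r$ members of $\mathcal S$. For every $p\in[0,1]$, there is a set $F\subseteq E$ such that $\bigl||F\cap S|-p|S|\bigr|\le r$ for all $S\in\mathcal S$.
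\end{lemma}

\begin{proof}
Start with the vector $x\in[0,1]^E$ whose coordinates all equal $p$. Call a member of $\mathcal S$ \emph{large} if it currently contains more than $r$ non-integer coordinates. As long as non-integer coordinates exist, double counting shows that they outnumber the large sets. Hence some nonzero vector supported on them has sum zero on every large set. Move $x$ along this vector until one more coordinate reaches $0$ or $1$, and repeat. We end at the indicator vector of a set $F$. The sum of $x$ over $S$ is constant while $S$ is large. Afterwards at most $r$ of its terms change, each by at most $1$ in total.
\end{proof}

The second tool takes the place of the local lemma. Let $\Gamma$ be a finite graph on a vertex set $I$, and let $N[i]$ consist of $i$ and its neighbors. For $x\in[0,\infty)^I$ and $S\subseteq I$, define
\[
Z_x(S)=\sum_{\substack{J\subseteq S\\ J\text{ independent}}}\ \prod_{j\in J}\bigl(-x(j)\bigr),
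\]
so that $Z_x(\emptyset)=1$. An independent set has at most one vertex in any clique. Therefore, for every clique $Q\subseteq S$,
\begin{equation}\label{eq:rec}
Z_x(S)=Z_x(S\setminus Q)-\sum_{i\in Q}x(i)\,Z_x(S\setminus N[i]).
\end{equation}
We call $x$ \emph{safe} if $Z_x(S)>0$ for all $S\subseteq I$. The safe vectors form Shearer's region. Taking $S=\{i\}$ shows that \emph{every coordinate of a safe vector is less than $1$}. Part (i) below is classical \cite{Sh,SS}, and part (ii) is the form of the rounding step of \cite{HSV} that we need.

\begin{lemma}\label{lem:safe}
Suppose that $\Gamma$ has maximum degree at most $\Delta$, where $\Delta\ge1$.
\begin{enumerate}[(i)]
\item If $0\le x(i)\le \frac{1}{e(\Delta+1)}$ for all $i\in I$, then $x$ is safe.
\item Let $x$ be safe and let $Q$ be a clique. Let $y\in[0,\infty)^I$ be a random vector, taking finitely many values, such that $y(i)=x(i)$ for $i\notin Q$ and $\E[y(i)]\le x(i)$ for $i\in Q$. Then $y$ is safe with positive probability.
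\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\theta=\Delta/(\Delta+1)$. We show by induction on $|S|$ that $Z_x(S)\ge\theta Z_x(S\setminus\{i\})>0$ whenever $i\in S$. The set $S\setminus N[i]$ arises from $S\setminus\{i\}$ by deleting at most $\Delta$ vertices, so induction gives
\[
Z_x(S\setminus N[i])\le\theta^{-\Delta}Z_x(S\setminus\{i\})\le e\,Z_x(S\setminus\{i\}).
\]
Now \eqref{eq:rec} with $Q=\{i\}$ yields $Z_x(S)\ge(1-e\,x(i))Z_x(S\setminus\{i\})\ge\theta Z_x(S\setminus\{i\})$.

(ii) For every vector $z$ that agrees with $x$ outside $Q$, identity \eqref{eq:rec} gives
\[
Z_z(I)=Z_x(I\setminus Q)-\sum_{i\in Q}z(i)\,Z_x(I\setminus N[i]).
\]
This is an affine function of $z$, decreasing in each $z(i)$ with $i\in Q$. Hence $\E[Z_y(I)]\ge Z_x(I)>0$, and we may fix an outcome $y$ of positive probability with $Z_y(I)>0$. Then $Z_z(I)>0$ for every $z$ on the segment from $x$ to $y$.

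Suppose that $y$ is not safe. The unsafe points of the segment form a closed set that avoids $x$; let $z$ be the one nearest to $x$. By continuity, $Z_z(S)\ge0$ for all $S$. So \eqref{eq:rec} gives $Z_z(S)\le Z_z(S\setminus\{i\})$ whenever $i\in S$. It follows that $Z_z(S)\ge Z_z(I)>0$ for all $S$, which contradicts the choice of $z$.
\end{proof}

\section{Full rainbow matchings in sparse multigraphs}\label{sec:proof}

We begin with the case of bounded multiplicity and local degree. The general case is reduced to it in Subsection~\ref{sec:reduce}.

\begin{theorem}\label{thm:bounded}
Let $K$ be a sufficiently large real number and let $D=K^{10}$. Let $G$ be an edge-colored multigraph whose maximum degree is at most $D$ and whose multiplicity and local degree are at most $7$. If each color has at least $D+4K^9$ edges, then $G$ has a full rainbow matching.
\end{theorem}

\subsection{Randomized algorithm}
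Let the colors be $1,\dots,m$. By deleting edges, we may assume that $D+4K^9\le|E_c|\le 2D$ for every color $c$. Each vertex $v$ has a weight $w_t(v)\ge0$ at time $t$, starting from $w_0(v)=1$. For a color $c$ and a vertex $v$, define
\[
A_t(c)=\sum_{uv\in E_c}w_t(u)w_t(v),
\qquad
B_t(v)=\sum_{c\in[m]}\ \sum_{uv\in E_c}w_{\min\{t,\,c-1\}}(u).
\]
In $B_t(v)$, the inner sum runs over the edges of color $c$ at $v$. Thus $B_t(v)$ is a weighted degree of $v$, in which the contribution of an edge is frozen when the turn of its color comes. For $t=1,\dots,m$, provided that $A_{t-1}(t)>0$, we do the following.

\begin{enumerate}[leftmargin=*,label={\bfseries Step~\arabic*}]
\item Choose a random edge $f_t\in E_t$, taking $uv$ with probability $w_{t-1}(u)w_{t-1}(v)/A_{t-1}(t)$. Let $p_t(v)$ be the probability, given the earlier choices, that $v\in f_t$.
\item Put $w_t(v)=0$ for $v\in f_t$, and $w_t(v)=(1+p_t(v))\,w_{t-1}(v)$ for all other $v$.
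\end{enumerate}

A covered vertex keeps weight zero forever, so the chosen edges form a matching. We call a possible sequence of choices $f_1,\dots,f_t$ \emph{good} if the following hold at all times $0\le s\le t$.

\begin{enumerate}[leftmargin=*,label={\bfseries A\arabic*}]
\item\label{A1} $A_s(c)\ge D+3K^9$ for every color $c$.
\item\label{A2} $B_s(v)\le D+K^9$ for every vertex $v$.
\end{enumerate}

The empty sequence is good, because $A_0(c)=|E_c|\ge D+4K^9$ and $B_0(v)=d_G(v)\le D$. By \ref{A1}, the algorithm can continue after any good sequence of length less than $m$. Our goal is a good sequence of length $m$.

\subsection{Intuitive analysis}
This subsection is motivation only. The factor $1+p_t(v)$ almost exactly compensates $v$ for its risk of being covered, so $A_t(c)$ and $B_t(v)$ have almost no drift. If the weights stay bounded, then these sums also move in small steps, and each is very likely to remain near its initial value. Conversely, think of $1/w_t(v)$ as the remaining capacity of an uncovered vertex $v$. It starts at $1$, and an edge $uv$ of color $c$ uses up about $w_{c-1}(u)/A_{c-1}(c)$ of it. The gap between \ref{A1} and \ref{A2} prevents the capacity from running out, and so keeps the weights bounded.

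The usual local lemma does not apply directly, since one choice can influence distant later choices. However, each single step changes only a few of the sums, and this is all that Lemma~\ref{lem:safe} requires.

\subsection{Formal analysis}
We first bound the weights.

\begin{lemma}\label{lem:weights}
If $f_1,\dots,f_t$ is good, then $w_t(v)\le K$ for every vertex $v$.
\end{lemma}

\begin{proof}
We may assume that $w_t(v)>0$, so that $v$ has not been covered. For every $s\in[t]$,
\[
\frac1{w_{s-1}(v)}-\frac1{w_s(v)}
=\frac{p_s(v)}{w_s(v)}
\le\frac{p_s(v)}{w_{s-1}(v)}
=\frac1{A_{s-1}(s)}\sum_{uv\in E_s}w_{s-1}(u).
\]
Summing over $s$ and using \ref{A1} and \ref{A2}, we get
\[
1-\frac1{w_t(v)}\le\frac{B_t(v)}{D+3K^9}\le\frac{K+1}{K+3}\le1-\frac1K. \qedhere
\]
\end{proof}

We now treat colors and vertices together. Let $I$ be the disjoint union of $[m]$ and $V(G)$. For a color $c$ and a vertex $v$, put
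\[
X_t(c)=A_0(c)-A_t(c),\qquad X_t(v)=B_t(v)-B_0(v).
\]
Let $U_c$ be the set of endpoints of the edges in $E_c$, and let $U_v$ be the set of neighbors of $v$. For $i\in I$, let $k_t(i)$ count the edges of $E_t$ that have an endpoint in $U_i$. Since $|U_i|\le4D$, we have
\begin{equation}\label{eq:k}
\sum_{t\in[m]}k_t(i)\le4D^2.
\end{equation}
If $k_t(i)=0$, then no weight in $U_i$ changes at time $t$, and so $X_t(i)=X_{t-1}(i)$. The next lemma is our only probabilistic estimate. Set $\lambda=K^{-8}$.

\begin{lemma}\label{lem:step}
Fix $t\in[m]$ and a good sequence $f_1,\dots,f_{t-1}$. For every $i\in I$, the random choice of $f_t$ satisfies
\[
\E\Bigl[e^{\lambda(X_t(i)-X_{t-1}(i))}\Bigr]\le e^{2000\,k_t(i)/D^2}.
\]
\end{lemma}

\begin{proof}
Write $f=f_t$ and $Y=X_t(i)-X_{t-1}(i)$, and let $P=\sum_{u\in U_i}p_t(u)=\E|f\cap U_i|\le 2$. By Lemma~\ref{lem:weights} and \ref{A1}, each edge of $E_t$ is chosen with probability at most $K^2/D=\lambda$. Hence $P\le2\lambda k_t(i)$, and $p_t(u)\le7\lambda$ for every vertex $u$.

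For a set $S$ of one or two vertices, put $q_S=\sum_{u\in S}p_t(u)\le14\lambda\le 1$. At time $t$, the product of the weights in $S$ is multiplied by
\[
R_S=\mathbf 1[f\cap S=\emptyset]\prod_{u\in S}(1+p_t(u)).
\]
The product in this formula lies between $1+q_S$ and $1+2q_S$, and $f$ misses $S$ with probability at least $1-q_S$. Therefore
\begin{equation}\label{eq:R}
|R_S-1|\le|f\cap S|+2q_S
\qquad\text{and}\qquad
\E[R_S]\ge1-q_S^2,
\end{equation}
where the second inequality is an equality if $|S|=1$.

By the definitions of $A_t$ and $B_t$, we can write
\[
Y=\pm\sum_{S\in\F}a_S(R_S-1),\qquad\text{where } 0\le a_S=\prod_{u\in S}w_{t-1}(u)\le K^2,
\]
for the following multiset $\F$ of subsets of $U_i$.
\begin{itemize}
\item If $i$ is a color, the sign is minus, and $\F$ has a member $\{u,v\}$ for each edge $uv\in E_i$.
\item If $i$ is a vertex $v$, the sign is plus, and $\F$ has a member $\{u\}$ for each edge $uv$ of color greater than $t$.
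\end{itemize}
Every vertex lies in at most $7$ members of $\F$, by the bound on the local degree in the first case and on the multiplicity in the second. In particular, $\sum_{S\in\F}q_S\le7P$. From \eqref{eq:R} we obtain $|Y|\le7K^2(|f\cap U_i|+2P)$. Consequently,
\[
|Y|\le42K^2,\qquad \E|Y|\le21K^2P,\qquad \E[Y^2]\le882K^4P.
\]
Also by \eqref{eq:R}, we have $\E[Y]\le0$ if $i$ is a vertex, and $\E[Y]\le K^2\sum_{S\in\F}q_S^2\le98\lambda K^2P$ if $i$ is a color. Since $|\lambda Y|\le1$, and $e^z\le1+z+z^2$ for $|z|\le1$, we conclude that
\[
\E\bigl[e^{\lambda Y}\bigr]\le1+\lambda\E[Y]+\lambda^2\E[Y^2]
\le1+980\lambda^2K^4P
\le1+2000\lambda^3K^4k_t(i).
\]
The lemma follows because $\lambda^3K^4=D^{-2}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:bounded}}]
For $t\in[m]$, let $Q_t=\{i\in I:k_t(i)>0\}$. Let $\Gamma$ be the graph on $I$ in which two elements are adjacent if they lie in a common $Q_t$. The edges of $E_t$ have at most $4D$ endpoints, and each of these lies in $U_i$ for at most $D$ colors $i$ and at most $D$ vertices $i$. Thus $|Q_t|\le8D^2$. By \eqref{eq:k}, each $i$ lies in at most $4D^2$ of the cliques $Q_t$. So $\Gamma$ has maximum degree at most $32D^4$.

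Define vectors $x_t\in[0,\infty)^I$ by
\[
x_t(i)=\exp\Bigl(\lambda X_t(i)-K+\frac{2000}{D^2}\sum_{s>t}k_s(i)\Bigr).
\]
We show by induction on $t\le m$ that there is a good sequence $f_1,\dots,f_t$ for which $x_t$ is safe. By \eqref{eq:k}, and since $K$ is large,
\[
x_0(i)\le e^{8000-K}\le\frac1{e(32D^4+1)}.
\]
So $x_0$ is safe by Lemma~\ref{lem:safe}(i).

Suppose that $f_1,\dots,f_{t-1}$ is good and $x_{t-1}$ is safe, and choose $f_t$ as in the algorithm. The vectors $x_t$ and $x_{t-1}$ agree outside the clique $Q_t$, and Lemma~\ref{lem:step} says that $\E[x_t(i)]\le x_{t-1}(i)$ for all $i$. By Lemma~\ref{lem:safe}(ii), some possible choice of $f_t$ makes $x_t$ safe. For this choice, every $i\in I$ has $x_t(i)<1$, and hence $X_t(i)<K/\lambda=K^9$. This gives \ref{A1} and \ref{A2} at time $t$, and completes the induction. The edges $f_1,\dots,f_m$ form a full rainbow matching.
\end{proof}

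\subsection{Reducing local degree}\label{sec:reduce}
One application of Lemma~\ref{lem:BF} now gives the general case.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We may assume that $G$ has an edge, so that $\eps n\ge1$. Consider the following subsets of $E(G)$: the edges of a given color, the edges at a given vertex, the edges joining a given pair of vertices, and the edges of a given color at a given vertex. Each edge lies in at most $1+2+1+2=6$ of them. Apply Lemma~\ref{lem:BF} with $r=6$ and $p=1/(\eps n)$, and let $G'$ consist of the selected edges.

The multiplicity and local degree of $G'$ are at most $p\eps n+6=7$, and its maximum degree is at most $D:=1/\eps+6$. For $\eps_0$ small enough, the number of edges in $G'$ of each color of $G$ is at least
\[
\frac{1+5\eps^{1/10}}{\eps}-6=D+5(D-6)^{9/10}-12\ge D+4D^{9/10}.
\]
Theorem~\ref{thm:bounded} with $K=D^{1/10}$ gives a full rainbow matching of $G'$, which is also a full rainbow matching of $G$.
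\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AB} R.~Aharoni and E.~Berger, Rainbow matchings in $r$-partite $r$-graphs, \emph{Electron. J. Combin.} 16 (2009), R119.

\bibitem{ABM} R.~Aharoni, E.~Berger, and R.~Meshulam, Eigenvalues and homology of flag complexes and vector representations of graphs, \emph{Geom. Funct. Anal.} 15 (2005), 555--566.

\bibitem{BF} J.~Beck and T.~Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} 3 (1981), 1--8.

\bibitem{BMV} J.~Blikstad, Y.~Maus, and T.~de Vos, Deterministic edge coloring with few colors in CONGEST, arXiv:2603.02689.

\bibitem{BSVW1} J.~Blikstad, O.~Svensson, R.~Vintan, and D.~Wajc, Online edge coloring is (nearly) as easy as offline, \emph{Proc. STOC 2024}; arXiv:2402.18339.

\bibitem{BSVW2} J.~Blikstad, O.~Svensson, R.~Vintan, and D.~Wajc, Online edge coloring: sharp thresholds, arXiv:2507.21560.

\bibitem{CL} D.~Chakraborti and P.-S.~Loh, Large rainbow matchings in edge-colored graphs, arXiv:2011.04650.

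\bibitem{CPS} D.~Munh\'a Correia, A.~Pokrovskiy, and B.~Sudakov, Short proofs of rainbow matching results, arXiv:2108.07734.

\bibitem{DP} M.~Delcourt and L.~Postle, Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings, arXiv:2204.08981.

\bibitem{F} D.~A.~Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{GRWW} P.~Gao, R.~Ramadurai, I.~Wanless, and N.~Wormald, Full rainbow matchings in graphs and hypergraphs, arXiv:1709.02665.

\bibitem{HSV} N.~J.~A.~Harvey, P.~Srivastava, and J.~Vondr\'ak, Computing the independence polynomial: from the tree threshold down to the roots, \emph{Proc. SODA 2018}; arXiv:1608.02282.

\bibitem{M} R.~Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large even $n$, preprint, 2023.

\bibitem{P} W.~Pegden, Highly nonrepetitive sequences: winning strategies from the local lemma, arXiv:1010.5772.

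\bibitem{R} V.~R\"odl, On a packing and covering problem, \emph{European J. Combin.} 6 (1985), 69--78.

\bibitem{SS} A.~D.~Scott and A.~D.~Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, \emph{J. Stat. Phys.} 118 (2005), 1151--1261.

\bibitem{Sh} J.~B.~Shearer, On a problem of Spencer, \emph{Combinatorica} 5 (1985), 241--245.

\bibitem{W} R.~Wdowinski, Bounded degree graphs and hypergraphs with no full rainbow matchings, arXiv:2401.06029.

\end{thebibliography}

\end{document}
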